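# Phase Boundary and Optimal Code Rate of Monitored Circuits with Tunable Scrambling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the phase boundary of the monitored Clifford circuit of Choi, Bao, Qi and Altman. In this model, blocks of $m$ qubits are scrambled by $d$ layers of random gates, and a fraction $p$ of each block is then measured. The boundary is set by the scale $\varepsilon_*=(4/5)^d+1/m$. When $1-p\gg\varepsilon_*$, the entanglement entropy and the quantum channel capacity per qubit both approach their largest possible value, $1-p$. This holds for Clifford or Haar gates, at fixed $d$ and $m$, in arbitrarily long chains, and the capacity survives for an exponentially long time. When $1-p\ll\varepsilon_*$, the Clifford model obeys an area law and loses all capacity in logarithmic time. The proofs average outcomes with their Born probabilities and use no replica limit.

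---

A chaotic quantum system that is measured repeatedly can settle into a phase with volume-law entanglement or a phase with area-law entanglement [1–3]. Choi, Bao, Qi and Altman [4] explained the first phase as quantum error correction by scrambling. They showed that a random unitary protects up to $1-p$ Bell pairs per qubit against the measurement of a fraction $p$ of the qubits. They then applied this bound to a chain of $m$-qubit blocks scrambled by circuits of depth $d$. For $m\to\infty$ and $d\gtrsim 2m$ they predicted an entropy density $1-p$ and a critical fraction $p_c\to1$. They obtained the phase diagram at $m=11$ numerically.

That argument treats one pair of blocks for one time step. It does not control the errors that accumulate in a long chain over a long time, and it does not apply when $d\ll m$. Later work connected the transition to purification [5] and mapped it to replicated spin models [6]. Exponentially slow purification was derived for nonlocal random unitaries [7]. Long-range entanglement after a single round of measurements was proved for shallow two-dimensional circuits [8,9]. The method of McGinley, Ho and Malz [8] is the closest to ours. These works do not determine how the phase boundary depends on $d$ and $m$.

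Here we prove matching bounds on that boundary for all $d$ and $m$. We also prove that the density $1-p$ is approached in the thermodynamic limit, at a depth that does not grow with $m$.

*Protection at finite depth.*—The following picture motivates the result. The average purity across a cut of a random qubit circuit falls by the factor $\lambda=4/5$ per layer [10]. A circuit of depth $d$ therefore carries a length $\lambda^{-d}$, far larger than its light cone. This length governs anticoncentration [11]. Related logarithmic depth scales appear in teleportation [12] and in convergence to unitary 2-designs [13].

Suppose that almost every output of such a circuit is measured. The measurements teleport information sideways, so the few unmeasured qubits within a distance $\lambda^{-d}$ act as legs of one random tensor. The information should be protected if this distance, and also each block, contains many unmeasured qubits. Otherwise the network should fall into small pieces.

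*Model and phase boundary.*—We use the model of Ref. [4] on a ring of $L$ blocks, with $L\ge4$ even, $m\ge2$ and $N=Lm$ qubits. Write $\varepsilon=1-p$.

At each step $t=1,\dots,T$, neighboring blocks are paired, and the pairing alternates from step to step. Each pair undergoes a *pair circuit* of $d$ layers on its sites $1,\dots,2m$. Odd layers act on $(1,2),(3,4),\dots$ and even layers on $(2,3),(4,5),\dots$. Each block then independently spares a uniformly random set of $\lfloor\varepsilon m\rfloor$ or $\lceil\varepsilon m\rceil$ qubits, with mean size $\varepsilon m$. Its other qubits are measured in the computational basis.

The gates are drawn independently from a unitary 2-design that is invariant under multiplication by Pauli operators. Haar gates and uniformly random Clifford gates both qualify.

Let $A$ consist of at most $L/2$ consecutive blocks, with $|A|$ qubits. Let $\bar S_A$ be its von Neumann entropy in bits after $T$ steps from $|0\rangle^{\otimes N}$, averaged over gates, positions and outcomes. Let $\mathcal Q$ be the quantum capacity of one realization of the circuit, with the measurement record included in the output. By Eq. (4) of Ref. [4],

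$$\mathcal Q=\max_{\rho_{\rm in}}\langle S(\rho_{\rm out})\rangle, \tag{1}$$

where the average is over outcomes. Counting unmeasured qubits gives $\bar S_A\le\varepsilon|A|$ and $\mathbb E\mathcal Q\le\varepsilon N$.

**Theorem.** Let $\varepsilon_*=(4/5)^d+1/m$.

(a) For every $\eta>0$ there is a constant $C_\eta$ such that, if $1-p\ge C_\eta\varepsilon_*$, then for all $L$

$$\bar S_A\ge(1-\eta)(1-p)|A|\qquad\text{for all }T\ge|A|, \tag{2}$$

$$\mathbb E\mathcal Q\ge(1-\eta)(1-p)N\qquad\text{for all }T\le2^{(1-p)N/C_\eta}. \tag{3}$$

(b) There is an absolute constant $c_0>0$ such that, for Clifford gates and $1-p\le c_0\varepsilon_*$,

$$\bar S_A\le1,\qquad \Pr(\mathcal Q>0)\le N\,4^{1-T} \tag{4}$$

for all $L$, $A$ and $T$. If $1-p\le c_0/m$, then Eq. (4) holds for arbitrary gates.

Thus the Clifford model has both phases once $d$ and $m$ exceed an absolute constant, and every transition point between them satisfies

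$$1-p_c=\Theta\big((4/5)^d+1/m\big). \tag{5}$$

For comparison, the table lists the critical points reported for $m=11$ in the supplement of Ref. [4]. The last row divides them by $\varepsilon_*$, with no fitted parameter.

| $d$ | 1 | 3 | 5 | 7 | 11 | 15 | 23 | 31 |
|---|---|---|---|---|---|---|---|---|
| $1-p_c$ from [4] | 0.838 | 0.588 | 0.411 | 0.293 | 0.174 | 0.138 | 0.117 | 0.114 |
| $(1-p_c)/\varepsilon_*$ | 0.94 | 0.98 | 0.98 | 0.97 | 0.98 | 1.09 | 1.21 | 1.24 |

The theorem is proved in the Supplementary Material. For part (a) we follow the general strategy of Ref. [8]: distill entanglement with a random unitary, split local channels into a depolarizing part and a remainder, and sum over domain walls. The main new estimate is a local decoupling inequality that keeps both the exact rate $4/5$ and nearly the full bit carried by each unmeasured qubit. It holds for any state supplied by the rest of the circuit. For part (b) we show that a fully measured strip of length $O(\lambda^{-d})$ cuts the network exactly, with probability bounded below uniformly in $d$.

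*Discussion.*—The theorem replaces the condition $d\gtrsim 2m$ of Ref. [4] by much weaker ones. The threshold reaches its best possible order, $1-p_c=\Theta(1/m)$, at $d=\log_{5/4}m$. For given $p$ and large blocks, the optimal rate is reached to accuracy $\eta$ at

$$d=\log_{5/4}\frac1{1-p}+O_\eta(1).$$

For Clifford gates, part (b) shows that only the additive constant can be improved.

We have not optimized the constants, and we do not prove that the transition inside the window (5) is unique. For Haar gates our two bounds match when $d\ge\log_{5/4}m$. At smaller depths the matching area law is proved only for Clifford gates.

---

# Supplementary Material

Below, $C$ and $c$ denote positive absolute constants that may change from line to line. A *wire at level $t$* is a qubit spared in step $t$.

## S1. Two copies of a random circuit as a particle system

The second moment of a one-dimensional random circuit has a known domain-wall and free-fermion structure [10,14]. We derive the form that we need.

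Take two copies of $n$ qubits, and let $F_i$ swap the copies of qubit $i$. Under the normalized trace $\langle\cdot\rangle$, the $F_i$ are independent $\pm1$ variables of mean $1/2$. Put $s_0=1$, $s_i=F_1\cdots F_i$, and

$$\xi_i=\frac{2s_i-s_{i-1}}{\sqrt3}=s_{i-1}\frac{2F_i-1}{\sqrt3},\qquad \xi_\sigma=\prod_{i\in\sigma}\xi_i .$$

Given $F_1,\dots,F_{i-1}$, the variable $\xi_i$ has mean 0 and variance 1. Hence the $\xi_\sigma$ form an orthonormal basis of the algebra generated by the swaps. Each $\xi_\sigma$ is a tensor product over sites, with operator norm $3^{|\sigma|/2}$.

Averaging over a gate on $(i,i+1)$ acts as the conditional expectation given $F_iF_{i+1}$ and all other $F_j$. It sends each of $F_i$ and $F_{i+1}$ to $\frac25(1+F_iF_{i+1})$. Factors $\xi_j$ with $j\ne i,i+1$ pass through unchanged, while

$$\xi_i\mapsto\tfrac15\xi_i+\tfrac25\xi_{i+1},\qquad \xi_{i+1}\mapsto\tfrac25\xi_i+\tfrac45\xi_{i+1},\qquad \xi_i\xi_{i+1}\mapsto0 .$$

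We read $\sigma$ as a set of particles. A single particle crosses a gate with the matrix $uu^{\mathsf T}$, where $u=(u_1,u_2)=(1,2)/\sqrt5$ refers to the left and right sites.

A *trajectory* $\gamma$ is the path of one particle from an output site $i$ back to an input site $i'$. Its weight $w(\gamma)\ge0$ is the product of its matrix elements. The averaged Heisenberg evolution $\mathcal G$ of a circuit is then

$$\mathcal G(\xi_\sigma)=\sum_{\mathcal F}\Big[\prod_{\gamma\in\mathcal F}w(\gamma)\Big]\xi_{\tau(\mathcal F)} . \tag{S1}$$

Here $\mathcal F$ runs over families of trajectories that start at $\sigma$ and never share a gate, and $\tau(\mathcal F)$ is the set of their endpoints. We often bound such sums by $\sum_{\mathcal F}\prod_{\gamma\in\mathcal F} a(\gamma)\le\exp\sum_\gamma a(\gamma)$, valid for $a\ge0$.

A *cone* is the set of gates of a pair circuit in the forward light cone of an interval of inputs. We treat it as a circuit on the sites that it touches. A particle that leaves through the side of a cone meets no further gates.

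**Lemma 1.** Let $\frac12\le z\le2$ and $\lambda_z=\frac25(z+z^{-1})\le1$. In any cone:

(i) The trajectories from $i$ that avoid site $2m$ and remain in the cone for at least $h$ layers satisfy $\sum w(\gamma)z^{i'-i}\le4\lambda_z^h$.

(ii) The trajectories from $i$ to $i'$ that visit site $2m$ have total weight at most $2^{i+i'-4m}$.

*Proof.* (i) Before each layer, give a particle at $j$ the potential $u_1z^{j+1/2}$ if $j$ is a left site in the brick pattern of that layer, and $u_2z^{j-1/2}$ otherwise. The two roles alternate between layers. A gate therefore multiplies the sum of weight times potential by $u_1u_2(z+z^{-1})=\lambda_z$. An idle layer at site 1 multiplies it by $z/2\le\lambda_z$. The two potentials at a given site differ by a factor of at most 4, which gives the claim.

(ii) Every gate matrix is symmetric and fixes the vector $(2^j)_j$. The sum of weight times $2^{\rm position}$ is thus conserved, also when trajectories are stopped. The total weight of first arrivals at $2m$ is therefore at most $2^{i-2m}$. By symmetry, the weight of continuing from $2m$ at a given time to the endpoint $i'$ is at most $2^{i'-2m}$. ∎

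## S2. The monitored circuit as measurements on Bell pairs

Sections S2–S4 prove part (a). We treat the *pure case*, Eq. (2), together with the *mixed case*, in which the input is maximally entangled with a reference. By Eq. (1), the mean entropy of the reference is a lower bound on $\mathbb E\mathcal Q$.

### Gate teleportation

Fix the positions of the wires. Following gate teleportation [15], give each gate four qubits, its *legs*, and prepare a state $\rho$ as follows.

- Two legs that follow each other on a world line share a Bell pair. If a measurement lies between them, both are in $|0\rangle$ instead.
- A final leg shares a Bell pair with an output qubit if it is spared, and is in $|0\rangle$ otherwise.
- An initial leg is in $|0\rangle$ in the pure case. In the mixed case it shares a Bell pair with a reference qubit, and we count this pair as a wire at level 0.

Measure the legs of each gate $U$ in the orthonormal basis $\frac12\sum_{a,b}(UP)_{ab}\langle a|_{\rm out}\langle b|_{\rm in}$, indexed by the 16 Pauli operators $P$.

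The resulting state of the output and reference qubits has the same law as in the original circuit. To see this, let $\psi_0$ be the unnormalized state of the original circuit when all outcomes are 0. In both descriptions, any outcome gives a fixed multiple of $\psi_0$ with some gates multiplied by Paulis. By Pauli invariance, both laws equal the law of $\psi_0/\|\psi_0\|$ weighted by $\|\psi_0\|^2$.

### Reduction to decoupling

In the pure case, let $\mathsf A$ be the output qubits in $A$ and let $\mathsf B$ be the other outputs. In the mixed case, let $\mathsf A$ be the reference, let $\mathsf B$ be all outputs, and write $|A|=N$. Let $\mathcal M$ measure all gates, keep the record, and trace out $\mathsf B$.

Apply a Haar unitary to the $n_{\mathsf A}$ qubits of $\mathsf A$ and measure all but $r$ of them. Let $\Theta$ be this channel minus the completely depolarizing channel on $\mathsf A$, and define

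$$\Delta=\mathbb E\,\|(\Theta\otimes\mathcal M)\rho\|_1 .$$

Given the full record, the $r$ remaining qubits have mean trace distance at most $\Delta$ from the maximally mixed state. Measuring part of $\mathsf A$ cannot increase its mean entanglement with $\mathsf B$. The Fannes–Audenaert inequality [16] therefore gives, for fixed wires,

$$\mathbb E\,S(\mathsf A)\ge r(1-\Delta)-1 . \tag{S2}$$

### Coarse graining

Fix $0<\eta<1/10$. We choose $K$ large in terms of $\eta$, and then $C_\eta$ large in terms of $K$ and $\eta$. Put

$$\ell=\lceil K/\varepsilon\rceil,\qquad \kappa=(1-\eta)\varepsilon\ell\in[K/2,K+1],\qquad z=2^{(1-\eta)\varepsilon}.$$

Divide each block into $J=\lfloor m/\ell\rfloor$ *intervals* with lengths in $[\ell,2\ell]$. The hypothesis $\varepsilon\ge C_\eta\varepsilon_*$ makes $J$, $d$ and $\varepsilon m$ as large as we wish. It also gives

$$(\ell+d)\,2^{4\kappa}\lambda_z^d\le1 . \tag{S3}$$

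Indeed, $\lambda_z=\lambda\cosh(\ln z)\le\lambda e^{\varepsilon^2/4}$. If $\varepsilon\le d^{-1/2}$, then $\lambda_z^d\le2\lambda^d$ and $\ell\lambda^d\le(K+1)/C_\eta$. Otherwise $\ell\le K\sqrt d+1$, and $\lambda_z$ is at most a constant smaller than 1 that depends only on $\eta$.

A *cell* $v$ is the set of wires in one interval at one level. It is *deficient* if it has fewer than $\kappa$ wires. Let $\mathcal D_v$ completely depolarize its wires. We call $\mathcal D_v$ and $\mathrm{id}-\mathcal D_v$ the *empty* and *occupied* tests. A test has the same effect at either end of the Bell pairs, or at both ends.

The cells form a square grid on a cylinder, with vertical edges between consecutive levels. Add a vertex $\mathsf a$ joined to the cells that end in $\mathsf A$, and a vertex $\mathsf b$ joined to those that end in $\mathsf B$. We declare $\mathsf a$ occupied and $\mathsf b$ empty. If $\omega$ labels some cells as empty or occupied, then $\rho_\omega$ denotes $\rho$ with the corresponding tests applied.

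## S3. A local decoupling inequality

Three kinds of edges are called *usable*.

1. An edge at $\mathsf a$. We assign it to $\mathsf A$.
2. A vertical edge between levels $t-1$ and $t$, unless its interval is one of the last two of its pair in step $t$. We assign it to step $t$.
3. A horizontal edge at a level $1\le t\le T-1$. We assign it to whichever of the steps $t$ and $t+1$ has the block of its left cell as the left member of a pair.

In cases 2 and 3, both cells consist of legs of one pair circuit, and both avoid its last two intervals.

For an edge set $E$, write $\omega\sim E$ if $\omega$ labels exactly the endpoints of $E$ and the labels differ across every edge of $E$. An edge is *good* if it is usable and has no deficient endpoint. Its *slot* is the pair formed by its assignment and the interval of its empty endpoint. Let $\nu$ be the number of distinct slots of good edges in $E$.

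**Lemma 2.** For fixed wires and $\omega\sim E$,

$$\mathbb E\|(\Theta\otimes\mathcal M)\rho_\omega\|_1\le e^{C|E|/\eta}\,2^{(r+1-\kappa\nu)/2}. \tag{S4}$$

The left side is zero if $E$ contains an edge at $\mathsf b$.

*Proof.* The last claim holds because an occupied test followed by a trace gives zero.

*Conditioning.* Select one good edge for each slot. For an edge assigned to a step, its *zone* is the union of its one or two intervals. In each pair circuit, enlarge every zone by $d$ sites on both sides, within the pair. Fill all gaps of at most $2d$ sites between the enlarged zones. The cones of the resulting segments are disjoint. A cone with $\nu_0$ zones has $n\le C(\ell+d)\nu_0$ sites.

Apply the tests of each selected edge on the legs of its cone, or on $\mathsf A$ for an edge at $\mathsf a$. Expand every other occupied test as $\mathrm{id}-\mathcal D_v$, which produces at most $4^{|E|}$ terms. In each term, measure all gates outside the cones, trace out $\mathsf B$, and condition on the outcomes. These operations commute with the selected tests.

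We are left with a probability mixture of states $\phi$ on $\mathsf A$ and the external legs of the cones. The mixture is independent of the gates in the cones and of the unitary on $\mathsf A$. It therefore suffices to give a bound that is uniform in $\phi$.

*Second moment.* Let $Y$ be the operator obtained from $\phi$ by the selected tests, the measurements in the cones, and $\Theta$. It acts on $\mathsf A$ and the record of the cones, a space of dimension $D$. We have

$$\big(\mathbb E\|Y\|_1\big)^2\le D\,\mathbb E\operatorname{tr}Y^2=\operatorname{tr}\Big[\phi^{\otimes2}\Big(X_{\mathsf A}\otimes\bigotimes_{\rm cones}X\Big)\Big]\le\|X_{\mathsf A}\|\prod_{\rm cones}\|X\|, \tag{S5}$$

with operators $X_{\mathsf A}$ and $X$ that we now compute.

The measurement on $\mathsf A$ preserves $2^{n_{\mathsf A}+r}-1$ nontrivial Pauli operators. Hence

$$X_{\mathsf A}=\frac{2^{n_{\mathsf A}+r}-1}{4^{n_{\mathsf A}}-1}\sum_P P^{\otimes2},$$

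where $P$ runs over the nontrivial Paulis that act as the identity on the $k$ depolarized qubits. The sum is $2^{n_{\mathsf A}-k}$ times a swap, minus the identity. If $\nu_{\mathsf A}$ slots are assigned to $\mathsf A$, then $k\ge\kappa\nu_{\mathsf A}$, so

$$\|X_{\mathsf A}\|\le2^{r+1-\kappa\nu_{\mathsf A}}. \tag{S6}$$

The 16 projectors $\Pi_P$ of a gate measurement are the joint eigenprojectors of the operators $\overline{UQU^\dagger}\otimes Q$, where $Q$ is a Pauli. Parseval's identity gives

$$16\sum_P\Pi_P^{\otimes2}=\sum_Q\big(\overline{UQU^\dagger}\otimes Q\big)^{\otimes2}.$$

After averaging over $U$, the coefficient of $Q'^{\otimes2}\otimes Q^{\otimes2}$ is 1 if both Paulis are trivial, $1/15$ if neither is, and 0 otherwise. These are the matrix elements of the averaged gate. Each internal Bell pair forces its two Pauli labels to agree, with weight 1. Before the tests, a cone therefore contributes

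$$\sum_PP^{\otimes2}\otimes\mathcal G(P^{\otimes2})=\sum_\sigma\xi_\sigma\otimes\mathcal G(\xi_\sigma) \tag{S7}$$

on its output and input legs. The equality holds because the $P^{\otimes2}$ are orthonormal, their span contains the swap algebra, and $\mathcal G$ vanishes on the orthogonal complement of that algebra.

The operator $X$ is obtained by applying the tests to (S7). An empty test substitutes $F_i\to1/2$ on the legs of its cell. An occupied test is the identity map minus this substitution, so it at most doubles the norm.

*Bound on one cone.* Expand (S7) using (S1). Say that a trajectory *disturbs* a slot if the segment between $i$ and $i'$ meets the zone of that slot. Let $b(\gamma)$ be the number of slots that it disturbs.

Suppose that no member of a family disturbs a given slot. The same number of particles then lies to the right of the zone at the input and at the output, and none lies inside it. So $\xi_\sigma\otimes\xi_\tau$ equals either 1 on all legs of the zone or $F$ on all of them. In the first case the occupied test annihilates the term. In the second case the empty test contributes a factor of at most $2^{-\kappa}$. Different slots of the cone have different empty cells, so

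$$\|X\|\le2^{(1-\kappa)\nu_0}\exp\Big[3\sum_\gamma w(\gamma)2^{\kappa b(\gamma)}\Big]. \tag{S8}$$

We split the sum into three parts.

- **Trajectories that avoid $2m$ and have $b=0$.** A particle that starts at distance $x$ from the nearer end of the cone remains inside for at least $\min(d,x/2)$ layers. Lemma 1(i) with $z=1$ bounds this part by $C+4n\lambda^d$.
- **Trajectories that avoid $2m$ and have $b>0$.** They visit a zone, so they remain in the cone for all $d$ layers. Also $b\le|i-i'|/\ell+4$, and hence $2^{\kappa b}\le2^{4\kappa}(z^{i-i'}+z^{i'-i})$. Lemma 1(i) bounds this part by $8n2^{4\kappa}\lambda_z^d$.
- **Trajectories that visit $2m$.** Put $y=2m-\min(i,i')$. The disturbed slots lie in the last $\lfloor y/\ell\rfloor+2$ intervals, and the last two intervals contain no slot. Thus $b\le y/\ell$ and $2^{\kappa b}\le2^{(1-\eta)y}$. Lemma 1(ii) bounds this part by $\sum_y4\cdot2^{-\eta y}\le C/\eta$.

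By (S3), the three parts add up to at most $C\nu_0/\eta$. Therefore $\|X\|\le(e^{C/\eta}2^{-\kappa})^{\nu_0}$. Together with (S5), (S6) and $\nu\le|E|$, this proves (S4). ∎

## S4. Domain walls and the volume-law phase

### Geometry of walls

Let $W=J|A|/m$. Then $J\le W\le|A|/K$ and $\kappa W\ge(1-\eta)^2\varepsilon|A|$. In the mixed case, the hypothesis on $T$ implies $T\le2^W$.

A *wall* is a minimal set of edges separating $\mathsf a$ from $\mathsf b$. Our graph is planar, so a wall is a simple cycle of the dual graph. Call two edges adjacent if they share a face, excluding the large face below level 1 in the pure case. This adjacency has bounded degree, so at most $C^n$ connected sets of $n$ edges contain a given edge. Walls have three properties.

1. A wall is connected, since a dual cycle passes through the excluded face at most once.
2. A wall contains one of at most $R=2^W+2$ fixed *root* edges. In the mixed case, take the $T+2$ edges of one column. In the pure case, take the three edges of the path from $\mathsf a$ to $\mathsf b$ across one end of $A$.
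3. A wall either cuts every column of at least $|A|/m$ blocks, or has at least $KW$ edges.

The first alternative in property 3 always holds in the mixed case. In the pure case it holds if the wall has no horizontal edge at level 1, since that level then lies on one side of the wall. Otherwise the wall runs from level $T$ to level 1, so it has at least $T\ge|A|\ge KW$ edges.

Let $E$ be a nonempty union of walls with no edge at $\mathsf b$. Each of its components contains a root and has at least $W$ edges. The unusable edges not at $\mathsf b$ form connected groups of at most ten. Since $W>10$, a constant fraction of $E$ is usable. At most five edges share a slot, so the usable edges of $E$ have at least $c_1|E|$ distinct slots, for an absolute constant $c_1>0$.

In the first alternative of property 3, they also have at least $(1-2/J)W\ge(1-\eta)W$ slots, one in each cut column outside the last two of a block. In the second alternative, $c_1|E|\ge W$ for large $K$. Thus the usable edges always have at least

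$$\max\{(1-\eta)W,\ c_1|E|\} \tag{S9}$$

distinct slots.

### Deficient cells

Condition on the number of wires in each block, which is at least $(1-\eta/2)\varepsilon m$. Exponential moments for sampling without replacement are bounded by those for sampling with replacement [17, Theorem 4]. Apply the Chernoff bound to the total number of wires in $h$ given cells. It shows that they are all deficient with probability at most $e^{-\eta^2Kh/16}$.

Put $\eta'=c_1\eta/2$. Let $\Omega$ be the event that every connected set of $n\ge W$ edges containing a root has at most $\eta'n$ edges with a deficient endpoint. A violation requires at least $\eta'n/4$ deficient cells among at most $2n$. For large $K$ and $J$,

$$\Pr(\Omega^c)\le R\sum_{n\ge W}\big(4Ce^{-\eta^2\eta'K/64}\big)^n\le R\,4^{-W}\le\eta .$$

On $\Omega$, at most $\eta'|E|$ of the slots counted in (S9) are lost. Averaging the two entries of the maximum with weights $1-\eta$ and $\eta$ gives

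$$\nu\ge(1-\eta)^2W+\eta'|E| . \tag{S10}$$

### Summing over walls

For a labeling of all cells, let $x_e=1$ if the labels differ across $e$, and $x_e=0$ otherwise. Since $\mathsf a$ and $\mathsf b$ have different labels, the edges with $x_e=1$ contain a wall. Hence

$$1=1-\prod_{\text{walls }\Gamma}\Big(1-\prod_{e\in\Gamma}x_e\Big)=\sum_Ec_E\prod_{e\in E}x_e ,$$

where we expand using $x_e^2=x_e$. Only nonempty unions of walls appear. The $c_E$ are the multilinear coefficients of a Boolean function, so Möbius inversion gives $|c_E|\le2^{|E|}$.

Insert this identity into $\rho=\sum_\omega\rho_\omega$. On a cell that does not touch $E$, the two tests add up to the identity. We obtain the exact expansion

$$\rho=\sum_Ec_E\sum_{\omega\sim E}\rho_\omega ,$$

in which each inner sum has at most $4^{|E|}$ terms. Cells away from the walls carry no test, which is why no factor grows with the spacetime volume.

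Choose $r=\lfloor(1-\eta)^4\varepsilon|A|\rfloor$. Then $r\le n_{\mathsf A}$ and $r\le\kappa(1-\eta)^2W$. On $\Omega$, Lemma 2 and (S10) give

$$\Delta\le\sqrt2\sum_E\big(8e^{C/\eta}2^{-\kappa\eta'/2}\big)^{|E|}\le\sqrt2\,\big[\exp(R\,4^{-W})-1\big]\le\eta .$$

The second inequality follows by summing over the components of $E$, with $K$ large.

By (S2), the mean entropy is at least $(1-\eta)[(1-\eta)r-1]\ge(1-7\eta)\varepsilon|A|$, where we used $\varepsilon|A|\ge C_\eta$. Replacing $\eta$ by $\eta/7$ proves part (a). ∎

## S5. Entanglement breaks and the area-law phase

### Exact breaks in a measured strip

Consider a segment $I$ of a pair circuit, with all its inputs and outputs fixed to computational basis states. We say that $I$ contains a *break* if, for every such choice, the tensor of the pair circuit factorizes between the legs to the left of $I$ and those to its right.

**Lemma 3.** For Clifford gates, every segment of at least $C\lambda^{-d}$ sites contains a break with probability at least $c$. The event that guarantees the break depends only on gates inside the segment.

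*Proof.* For bounded $d$, it suffices that all gates on one bond are the identity. We therefore assume that $d$ is large.

*The strip.* On $2n+d-1$ consecutive sites of suitable parity, consider $n$ diagonals of gates. In layer $l$, diagonal $j$ acts on the sites $(2j+d-1-l,\ 2j+d-l)$. Each diagonal takes a memory of $d-1$ qubits, adds two fresh qubits in $|0\rangle$, measures two outputs, and passes on the new memory. The initial memory occupies the inputs $1,\dots,d-1$, and the measured outputs are $1,\dots,2n$.

Start with a maximally mixed memory. The outcome distribution $P(x)$ is uniform on its support. The final memory state has a flat spectrum of rank $2^k$, where $k$ does not depend on $x$. If $k=0$, every Kraus operator of the strip has rank at most one. The same then holds for other computational inputs, since Paulis can be pushed through Clifford gates. Thus $k=0$ gives a break.

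Define

$$Z=4^n\sum_xP(x)^2,\qquad n=\big\lceil\tfrac53\lambda^{1-d}\big\rceil .$$

*Two averages.* In two copies, the measured outputs contribute the operator

$$O=\prod_{i\le2n}\tfrac23(1+F_i)=\sum_{\sigma\subseteq[1,2n]}3^{-|\sigma|/2}\xi_\sigma .$$

The second form holds because $O$ is the density for conditioning on $F_1=\dots=F_{2n}=1$. We have $\mathbb EZ=\operatorname{tr}[\rho_{\rm in}^{\otimes2}\mathcal G(O)]$. The average $\mathbb E[Z2^{-k}]$ is the same expression with an additional swap of all qubits, since this swap commutes with the evolution and $OF_i=O$ for $i\le2n$.

On the fresh inputs $F_i=1$. Split an endpoint set $\tau$ into its memory part $\tau_1$ and its fresh part $\tau_2$. On the input, $\xi_\tau$ then reduces to

$$3^{-|\tau_2|/2}\,\xi_{\tau_1}\,s_{d-1}^{|\tau_2|}, \tag{S11}$$

and the additional swap reduces to $s_{d-1}$.

Call a trajectory *through* if it ends on a fresh input, and *side* otherwise. Let $\mu$ be the total weight of through trajectories, including the factor $3^{-1/2}$ at each end. Summed over the two legs of a gate, each end contributes $(u_1+u_2)/\sqrt3=\sqrt{3/5}$. Each passage between layers has two options of weight $2/5$. A trajectory that starts on a diagonal $j\ge d$ cannot reach the initial memory. Hence

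$$\tfrac35\lambda^{d-1}(n-d)\le\mu\le\tfrac35\lambda^{d-1}n,\qquad\text{so}\qquad \mu=1+O(d\lambda^d).$$

The side trajectories that end on memory site $i$ cross exactly $i$ gates, so their total weight is at most $\lambda^i$.

For the maximally mixed memory, evaluate (S11) using orthonormality and

$$s_{d-1}=2^{1-d}+\sqrt3\sum_{i<d}2^{i-d}\xi_i .$$

All contributions are nonnegative. In $\mathbb EZ$, a contributing family with an even number of through trajectories has no side trajectory, and one with an odd number has at most one. Therefore

$$\mathbb EZ\le\cosh\mu+e^\mu\Big(2^{1-d}+\sum_{i<d}\lambda^i2^{i-d}\Big)=\cosh\mu+O(\lambda^d).$$

In $\mathbb E[Z2^{-k}]$ the two parities are exchanged. Keeping only single through trajectories gives $\mathbb E[Z2^{-k}]\ge\mu$. Since $\mathbf 1[k=0]\ge2^{1-k}-1$ and $2-\cosh1>0.45$, for large $d$ we find

$$\mathbb E[Z;\,k=0]\ge\tfrac14 . \tag{S12}$$

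*Removing the weight $Z$.* For an arbitrary initial memory, the expectation of $\xi_{\tau_1}s_{d-1}^{|\tau_2|}$ is at most $3^{|\tau_1|/2}$ in absolute value. Thus

$$\mathbb EZ\le\exp\Big(\mu+\sum_{i\ge1}\lambda^i\Big)\le B:=e^6 . \tag{S13}$$

The same bound holds for shorter strips. We now use a stopping argument of the kind behind Gehring's lemma [18].

Let $Z_j$ be the value of $Z$ for the first $j$ diagonals. Each stabilizer measurement is either deterministic or unbiased, so $Z_{j+1}/Z_j\in\{1,2,4\}$. The ratio $Z/Z_j$ is the value of $Z$ for the remaining diagonals, started from the current memory. By (S13), its conditional mean is at most $B$.

For $y>1$ put $H(y)=\mathbb E[Z;\,Z\ge y]$. Stopping at the first $j$ with $Z_j\ge y$ gives

$$H(y)\le4By\Pr(Z\ge y)\le4B\big[H(y)-H(8By)\big]+\tfrac12H(8By).$$

Rearranging,

$$H(8By)\le\frac{8B-2}{8B-1}\,H(y).$$

Since $H\le B$, there is an absolute constant $y_0$ with $H(y_0)\le1/8$. Equation (S12) then yields $\Pr(k=0)\ge1/(8y_0)$. ∎

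### Percolation

We finish with a percolation argument of the type used in Refs. [1,19]. Put $\delta=48^{-2}$. Apply Lemma 3 to a constant number of disjoint segments. This gives a length $\ell_0=\lceil C\lambda^{-d}\rceil$ within which a break occurs with probability at least $1-\delta$.

If $m\ge\ell_0$, divide each block into intervals with lengths in $[\ell_0,2\ell_0]$. A *tile* is an interval $I$ at one step. It is *closed* if no wire enters or leaves it and the break event occurs in it. Otherwise it is *open*.

If $m<\ell_0$, or if $\varepsilon\le c_0/m$, use whole blocks as intervals instead and omit the break condition. This version uses no property of the gates. In both versions, a sufficiently small $c_0$ ensures $2\varepsilon|I|\le\delta$.

Wires join only open tiles, and closed tiles separate the remaining legs of each pair circuit. For every measurement record, the network therefore factorizes over nearest-neighbor clusters of open tiles.

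Any $h$ given qubits are all spared with probability at most $(2\varepsilon)^h$. An open tile has one of three causes: a wire below it, a wire above it, or a missing break. Each cause serves at most two tiles, and any $h$ distinct causes occur together with probability at most $\delta^h$. A given self-avoiding path of $n$ tiles is thus open with probability at most $(3\sqrt\delta)^n$. Summing over paths,

$$\Pr(\text{a given tile starts an open path of }n\text{ tiles})\le(12\sqrt\delta)^n=4^{-n}. \tag{S14}$$

The entropy of $A$ is at most the number of its final wires whose cluster also reaches a final tile outside $A$. The number of final wires in one tile has second moment at most $\delta+\delta^2\le1$. The $x$-th tile from the nearer end of $A$ needs an open path of at least $x+1$ tiles. By (S14) and the Cauchy–Schwarz inequality,

$$\bar S_A\le2\sum_{x\ge1}2^{-x-1}=1 .$$

For the capacity, regard every tile of step 1 as open. Unless an open path joins step 2 to step $T$, every Kraus operator of the circuit has rank at most one, and Eq. (1) gives $\mathcal Q=0$. By (S14), such a path has probability at most $N4^{1-T}$. This proves part (b). ∎
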